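\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\title{Non-Polytopal Ball-Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In Euclidean $3$-space, standard ball-polyhedra and convex polytopes have the same face lattices. We prove that in every dimension $d\ge4$ neither class of lattices contains the other. There is a simple standard ball-polyhedron with $n$ facets and a non-polytopal face lattice for every $n\ge d+4$, and this bound is sharp. The smallest example is an intersection of eight unit balls in $\E^4$ dual to Barnette's sphere. In high dimensions such examples are the rule: for fixed $b\ge5$, simple standard ball-polyhedra with $d+b$ facets have $2^{\Theta(d^2\log d)}$ combinatorial types, of which only $2^{O(d\log d)}$ are polytopal.
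\end{abstract}

\section{Introduction}

By a \emph{ball-polyhedron} we mean a set $P\subset\E^d$ that has interior points and is the intersection of finitely many closed balls of the same radius, none of them redundant. Let $S_1,\dots,S_n$ be the boundary spheres of these balls. For $I\subseteq\{1,\dots,n\}$ put
\[
F_I=P\cap\bigcap_{i\in I}S_i .
\]
Following Bezdek, L\'angi, Nasz\'odi and Papez \cite{BLNP}, we call $P$ \emph{standard} if every non-empty $F_I$ is homeomorphic to a closed ball of some dimension. The non-empty sets $F_I$, together with $\emptyset$, then form the \emph{face lattice} of $P$. We call $P$ \emph{simple} if the spheres through any boundary point have linearly independent normals there. We call $P$ \emph{polytopal} if its face lattice is isomorphic to that of a convex polytope.

Much of the theory of ball-polyhedra rests on comparing them with polytopes; see the survey \cite{BLN}. Standard ball-polyhedra satisfy the Euler--Poincar\'e formula \cite{BLNP}. In $\E^3$ their edge graphs are planar and $3$-connected \cite{BLNP}, so they are polytopal by Steinitz's theorem. Almohammad, L\'angi and Nasz\'odi \cite{ALN} proved conversely that every simple $3$-connected planar graph occurs.

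The rigidity theorems use the same comparison. Bezdek and Nasz\'odi \cite{BN} showed that a simple standard ball-polyhedron in $\E^3$ is locally determined by its dihedral angles. They did so by passing to a possibly non-convex polyhedron spanned by the centers. Bezdek \cite{B26} recently obtained global rigidity, in all dimensions, within the subclass of \emph{basic} ball-polyhedra, for which that polyhedron is convex. He asked whether this extends to all standard ones. Behind this question lies a more elementary one.

\begin{problem}\label{prob}
Do standard ball-polyhedra in $\E^d$ have the same face lattices as convex $d$-polytopes?
\end{problem}

We answer Problem~\ref{prob} in every dimension, and we determine how large the gap between the two classes is when there are few facets. We know of no earlier example of a non-polytopal standard ball-polyhedron.

We do not settle Bezdek's rigidity question. Our results do show that it cannot be reduced to the basic case by changing the realization, because basic ball-polyhedra are polytopal. Indeed, by \cite{B26} their faces correspond to the unbounded faces of the farthest-point Voronoi diagram of the centers $c_i$. If the origin is interior to the convex hull of the centers and $M$ is large, the same holds for the faces of the polytope $\{x:|c_i|^2-2\langle x,c_i\rangle\le M\text{ for all }i\}$.

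\section{Main Results}

\begin{theorem}\label{thm:exist}
For all $d\ge4$ and $n\ge d+4$ there is a simple standard ball-polyhedron in $\E^d$ with $n$ facets that is not polytopal.
\end{theorem}

Both bounds are sharp, by the theorems of Steinitz and Mani (see Section~\ref{sec:nerve}). Let $\beta(d,n)$ be the number of combinatorial types of simple standard ball-polyhedra in $\E^d$ with $n$ facets. Let $\pi(d,n)$ be the number of those types that are polytopal.

\begin{theorem}\label{thm:count}
Let $b\ge4$ be fixed and let $d\to\infty$. Then $\pi(d,d+b)/\beta(d,d+b)\to0$. More precisely,
\[
\pi(d,d+b)\le2^{O(d\log d)},\qquad \beta(d,d+4)\ge 2^{\Omega(d^2)},
\]
and
\[
\beta(d,d+b)=2^{\Theta(d^2\log d)}\quad\text{for } b\ge5 .
\]
\end{theorem}

Every simple polytope has the face lattice of a standard ball-polyhedron; this is the case of Proposition~\ref{prop} without singular faces. For general polytopes this fails.

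\begin{theorem}\label{thm:converse}
For every $d\ge4$ there is a convex $d$-polytope whose face lattice is not that of any standard ball-polyhedron in $\E^d$.
\end{theorem}

\begin{corollary}
For $d\ge 3$, the answer to Problem~\ref{prob} is affirmative if and only if $d=3$. For $d\ge4$ neither class of lattices contains the other.
\end{corollary}

The construction replaces the facet hyperplanes of a polytope by large congruent spheres. Doing so is a familiar way to reproduce a given lattice; we use it to change the lattice. All our spheres are chosen to meet one fixed sphere in the same sets as the original hyperplanes. A non-simple face of the polytope then splits in one of two ways, according to the side of the fixed sphere on which it lies. Thus a quadratic function controls the splitting, and it has about $d^2/2$ free coefficients.

Producing many triangulated spheres by independent local choices is an idea of Pfeifle and Ziegler \cite{PZ}, developed further in \cite{NSW}. Our upper bounds use the sign-pattern method of Goodman and Pollack \cite{GP} and Alon \cite{A}.

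\section{The Nerve of a Simple Ball-Polyhedron}\label{sec:nerve}

Let $P$ be simple and standard. Its \emph{nerve} is the simplicial complex
\[
\NN(P)=\{I: F_I\neq\emptyset\}.
\]
By independence of the normals, $P$ is a manifold with corners. A non-empty $F_I$ has dimension $d-|I|$ and contains a point lying on no further sphere. Its boundary is the union of the smaller faces. So the face lattice is dual to $\NN(P)$, and the proper faces form a regular cell decomposition of the boundary of $P$.

Consequently $\NN(P)$ triangulates the $(d-1)$-sphere. Moreover, $P$ is polytopal if and only if $\NN(P)$ is the boundary complex of a simplicial $d$-polytope. This is always the case for $d=3$, by Steinitz's theorem. It is also the case for $n\le d+3$, by Mani's theorem on spheres with few vertices \cite{M}.

\section{Bending the Facets of a Polytope}

In this section $\eps\to0^+$, and all conclusions hold for sufficiently small $\eps$. Convergence of polynomials means convergence of their coefficients.

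\begin{lemma}\label{lem:ball}
Let $q(x)=(\gamma-|x|^2)/2$ on $\E^d$. Let $s$ be an affine function with $\nu=|\nabla s|>0$ whose zero set meets a fixed bounded set. Then there is $\kappa=\eps\nu(1+O(\eps))$ such that $\{s+\kappa q\ge0\}$ is a ball of radius $1/\eps$. The estimate is uniform in $s$.
\end{lemma}

\begin{proof}
We may assume that $s=\langle a,x\rangle+\alpha$ with $|a|=1$, so that $\alpha$ is bounded. Then
\[
s+\kappa q=\frac\kappa2\Bigl(\kappa^{-2}+2\alpha\kappa^{-1}+\gamma-|x-a/\kappa|^2\Bigr).
\]
Take $1/\kappa=-\alpha+\sqrt{\eps^{-2}+\alpha^2-\gamma}$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $f_1,\dots,f_k,g_1,\dots,g_m$ be affine functions on $\R^d$, and put $Z=\{f_i=0,\ g_j\ge0\}$. Suppose that $Z$ lies in the interior of a compact set $U$. Let $f_i^\eps\to f_i$ and $g_j^\eps\to g_j$ be polynomials of degree at most two, and put $Z_\eps=U\cap\{f_i^\eps=0,\ g_j^\eps\ge0\}$.
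\begin{enumerate}
\item[(i)] The set $Z_\eps$ lies in any prescribed neighborhood of $Z$. In particular, it is empty if $Z$ is.
\item[(ii)] Suppose that the $\nabla f_i$ are independent and that all $g_j$ are positive at some point of $Z$. Then $Z_\eps$ is homeomorphic to a closed $(d-k)$-ball, and the $\nabla f_i^\eps$ are independent along it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from compactness. For (ii), place the origin at a point of $Z$ where all $g_j$ are positive. Let $V$ be a small compact convex neighborhood of $Z$ in the subspace $\{f_i=0\}$. By the implicit function theorem, near $Z$ the set $\{f_i^\eps=0\}$ is the graph over $V$ of a map that tends to $0$ in $C^1$. We may therefore assume that $k=0$ and that $g_j^\eps\to g_j$ in $C^1(V)$.

At every zero $x\in V$ of $g_j^\eps$ we have
\[
\langle x,\nabla g_j^\eps(x)\rangle=g_j(x)-g_j(0)+o(1)=-g_j(0)+o(1)<0 .
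\]
Hence, within $V$, each ray from the origin crosses $\{g_j^\eps=0\}$ at most once, and it does so transversally. By (i), the ray leaves $Z_\eps$ before reaching the boundary of $V$. So $Z_\eps$ is star-shaped with a positive continuous radial function.
\end{proof}

Let $R=\{x\in\R^d:s_1(x)\ge0,\dots,s_n(x)\ge0\}$ be a $d$-polytope, where each $s_i$ is a non-constant affine function that vanishes somewhere on $R$. Write
\[
R_I=\{x\in R:s_i(x)=0\text{ for } i\in I\}.
\]
We call $R$ \emph{nearly simple} if it has a family of pairwise disjoint faces, called \emph{singular}, with the following two properties.
\begin{enumerate}
\item[(a)] Each singular face has the form $G=R_J$, where $J=J_G$ carries an identity $\sum_{j\in J}\lambda_js_j=0$. All $\lambda_j$ are non-zero, and each of the sets $J^+=\{j:\lambda_j>0\}$ and $J^-=\{j:\lambda_j<0\}$ has at least two elements.
\item[(b)] Let $x\in R$. The gradients of the $s_i$ that vanish at $x$ are independent if $x$ lies in no singular face. If $x$ lies in a singular face $G$, their only linear relation, up to a factor, is the one in (a).
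\end{enumerate}
Put $L_G=\{s_j=0\text{ for }j\in J_G\}$. By (b), $G$ is a full-dimensional simple polytope in $L_G$.

\begin{lemma}\label{lem:generic}
Let $G$ be a singular face. The inner products on $\R^d$ for which $\sum_{j\in J_G}\lambda_j|\nabla s_j|\neq0$ form an open dense set.
\end{lemma}

\begin{proof}
Let $a_j$ be the linear part of $s_j$. The sum equals $\sum_j\lambda_j(a_j^{\mathsf T}Ma_j)^{1/2}$, where $M$ is the inverse Gram matrix. This is real analytic on the cone of positive definite matrices.

If it vanished identically, then letting $M\to uu^{\mathsf T}$ would give $\sum_j\lambda_j|a_j(u)|=0$ for all $u$. But the $a_j$ are pairwise non-proportional, by (a) and (b). So at a generic point of the hyperplane $a_j=0$, exactly one term fails to be differentiable, a contradiction.
\end{proof}

The next statement is our main tool.

\begin{proposition}\label{prop}
Let $R$ be nearly simple. Let $q_\eps$ be polynomials of degree at most two with bounded coefficients. Let $\kappa_i=\kappa_i(\eps)\to0$, and let $\delta=\delta(\eps)\in(0,1]$. Put $s_i^\eps=s_i+\kappa_iq_\eps$. Assume that the sets $\{s_i^\eps\ge0\}$ are congruent balls for some Euclidean structure, which may depend on $\eps$. Assume also that for each singular face $G$:
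\begin{enumerate}
\item[(1)] $\kappa_j/\eps\to\nu_j$ for $j\in J_G$, and $\Lambda_G:=\sum_{j\in J_G}\lambda_j\nu_j\neq0$;
\item[(2)] on $L_G$, the polynomials $q_\eps/\delta$ converge to an affine function $h_G$ that vanishes at no vertex of $G$.
\end{enumerate}
Then $P=\bigcap_i\{s_i^\eps\ge0\}$ is a simple standard ball-polyhedron with $n$ facets. A set $I$ belongs to $\NN(P)$ if and only if there is a point $x\in R_I$ such that, for every singular face $G$,
\begin{equation}\label{eq:rule}
I\supseteq J_G^+\ \Longrightarrow\ \Lambda_Gh_G(x)\le0,\qquad
I\supseteq J_G^-\ \Longrightarrow\ \Lambda_Gh_G(x)\ge0 .
\end{equation}
\end{proposition}

If $I$ contains $J_G^+$ or $J_G^-$, then $R_I\subseteq G$ by (a). So \eqref{eq:rule} makes sense.

\begin{proof}
The set $P$ is convex, and any given interior point of $R$ is interior to $P$ for small $\eps$. By Lemma~\ref{lem:stable}(i), $P$ therefore lies in any prescribed neighborhood of $R$. Likewise $F_I$ lies in any prescribed neighborhood of $R_I$, and it is empty if $R_I$ is.

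Fix $I$ with $R_I\ne\emptyset$. We show that $F_I$ is empty if no point of $R_I$ satisfies \eqref{eq:rule}. Otherwise we show that $F_I$ is a $(d-|I|)$-ball along which the gradients $\nabla s_i^\eps$, $i\in I$, are independent.

\emph{Case 1: $I$ contains none of the sets $J_G^\pm$.} Take $x\in R_I$. By (b), the gradients $\nabla s_i$, $i\in I$, are independent. We can prescribe the directional derivatives $y_i$ of the functions $s_i$ that vanish at $x$. The only restriction is $\sum_j\lambda_jy_j=0$, and it arises only when $x$ lies in a singular face $G$.

The set $I$ omits an index of $J_G^+$ and an index of $J_G^-$. So we can take $y_i=0$ for $i\in I$ and $y_i>0$ for the other indices. Moving slightly from $x$ in this direction, we reach a point of $R_I$ at which $s_i>0$ for all $i\notin I$. Now Lemma~\ref{lem:stable}(ii) applies.

\emph{Case 2: $I\supseteq J_G^+$ for some $G$.} The case $I\supseteq J_G^-$ is symmetric. We drop the subscript $G$ and put $\eta=\eps\delta$. Write $x=w+\eta z$, where $w\in L$ and $z$ lies in a fixed linear complement of the direction of $L$.

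We first claim that $z$ is bounded on $F_I$. By (a),
\[
\sum_{j\in J}\lambda_js_j^\eps(x)=\Bigl(\sum_{j\in J}\lambda_j\kappa_j\Bigr)q_\eps(x).
\]
On $F_I$ the terms on the left vanish for $j\in J^+$ and are non-positive for $j\in J^-$. Hence $s_j^\eps(x)=O(\eps|q_\eps(x)|)$ for all $j\in J$, and the same bound holds for $s_j(x)$. These functions control the distance from $L$. Also $q_\eps(w)=O(\delta)$ by (2), and $\nabla q_\eps$ is bounded near $R$. So
\[
\eta|z|\le C\eps|q_\eps(x)|\le C'\eps(\delta+\eta|z|),
\]
which proves the claim.

Let $a_j$ be the linear part of $s_j$. As polynomials in $(w,z)$,
\[
s_j^\eps/\eta\ \to\ y_j:=a_j(z)+\nu_jh(w)\quad(j\in J),\qquad s_i^\eps\ \to\ s_i(w)\quad(i\notin J).
\]
The map $(w,z)\mapsto(w,y)$ is an affine isomorphism onto the space
\[
\Bigl\{(w,y)\in L\times\R^J:\ \sum_j\lambda_jy_j=\Lambda h(w)\Bigr\}.
\]
In this space the limiting inequalities define the polyhedron $Y=\{w\in G,\ y\ge0\}$.

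At every point of $Y$ the active constraints have independent gradients. If some $y_j$ is positive, we use $w$ and the other $y$'s as coordinates, and the claim follows because $G$ is simple. If $y=0$, then $h(w)=0$. As $\Lambda\ne0$, a linear relation would force $h$ to be constant on the smallest face of $G$ containing $w$. Then $h$ would vanish at a vertex of $G$, contrary to (2).

Let $Y_I$ be the face of $Y$ on which the constraints indexed by $I$ are active. It consists of the pairs $(w,y)$ with
\[
w\in R_I,\qquad y\ge0,\qquad y_j=0\ \ (j\in I\cap J),\qquad \sum_{j\in J^-\setminus I}\lambda_jy_j=\Lambda h(w).
\]
So $Y_I$ is bounded, and it is non-empty exactly when some point of $R_I$ satisfies \eqref{eq:rule}. If it is non-empty, then by independence it has a point at which all other constraints are strict. Lemma~\ref{lem:stable}, applied in the coordinates $(w,z)$, finishes Case 2.

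Finally, every singleton falls under Case 1. So each sphere contains a point of $P$ that is interior to all the other balls, and no ball is redundant.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}

\subsection*{The construction for $n=d+4$}

Consider the $3$-dimensional affine space of points $p=(\alpha_1,\alpha_2,\alpha_3,t)$ with $\alpha_1+\alpha_2+\alpha_3=1$. Put
\[
a_i=\alpha_i-t,\qquad b_i=\alpha_i+t,
\]
with indices read modulo $3$. Then $B=\{a_i\ge0,\ b_i\ge0\}$ is a triangular bipyramid. Its two apexes are simple vertices.

The remaining vertices $v_1,v_2,v_3$ are given by $\alpha_k(v_k)=1$. At $v_k$ exactly four of the six functions vanish, and they satisfy
\[
a_{k+1}+b_{k+2}-a_{k+2}-b_{k+1}=0 .
\]
So $B$ is nearly simple, with
\[
J_k^+=\{a_{k+1},b_{k+2}\},\qquad J_k^-=\{a_{k+2},b_{k+1}\},\qquad J_k=J_k^+\cup J_k^- .
\]
By Lemma~\ref{lem:generic}, we can identify the space with $\E^3$ in such a way that the three numbers $\Lambda_k=\sum_{j\in J_k}\lambda_j|\nabla s_j|$ are non-zero.

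Let $\Delta\subset\E^{d-3}$ be a simplex with vertices $w_0,\dots,w_{d-3}$ and barycentric coordinates $t_0,\dots,t_{d-3}$. Let $e$ be a unit vector. We place $\Delta$ so that $\langle w_0,e\rangle>0$ and $\langle w_l,e\rangle<0$ for $l\ge1$. The product $R=B\times\Delta$ is a nearly simple $d$-polytope with $d+4$ facets. Its singular faces are the three sets $\{v_k\}\times\Delta$.

Choose $\rho>\max_k|v_k|$, and choose an affine function $\tau$ on $\E^3$ with
\[
\tau(v_k)=-\sgn(\Lambda_k)\sqrt{\rho^2-|v_k|^2}\qquad(k=1,2,3).
\]
Put $\delta=\sqrt\eps$. We give the space of pairs $(p,w)$ the Euclidean structure pulled back by the affine bijection
\[
X(p,w)=\bigl(p,\ \tau(p)e+\delta w\bigr)\in\E^3\times\E^{d-3},
\]
and we put $q_\eps=(\rho^2-|X|^2)/2$. This polynomial has bounded coefficients in $(p,w)$.

The sets $X(R)$ are uniformly bounded. In this structure the gradient of each facet function of $R$ has norm $O(1/\delta)$. For $a_i$ and $b_i$ the norm is the same as in $\E^3$. So Lemma~\ref{lem:ball} provides numbers $\kappa_i=O(\sqrt\eps)$ for which all the sets $\{s_i+\kappa_iq_\eps\ge0\}$ are balls of radius $1/\eps$. Condition (1) of Proposition~\ref{prop} holds, with the numbers $\Lambda_k$ above.

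On the subspace $p=v_k$ we have
\[
q_\eps/\delta=-\tau(v_k)\langle w,e\rangle-\delta|w|^2/2\ \longrightarrow\ h_k(w):=-\tau(v_k)\langle w,e\rangle .
\]
So condition (2) holds too. By the choice of $\tau$, the function $\Lambda_kh_k(w)$ has the sign of $\langle w,e\rangle$ for all three values of $k$. Let $P$ be the resulting simple standard ball-polyhedron.

Let $K$ be the link of $\{t_2,\dots,t_{d-3}\}$ in $\NN(P)$; for $d=4$ this is $\NN(P)$ itself. It describes the part of $R$ over the edge $w_0w_1$. Write $N=t_1$ and $S=t_0$, so that $N$ vanishes at $w_0$ and $S$ vanishes at $w_1$. By \eqref{eq:rule}, the facets of $K$ are the following $19$ tetrahedra:
\begin{itemize}
\item the three sets $J_1,J_2,J_3$;
\item $N$ together with $\{a_1,a_2,a_3\}$, or $\{b_1,b_2,b_3\}$, or $J_k$ minus one element of $J_k^+$;
\item $S$ together with $\{a_1,a_2,a_3\}$, or $\{b_1,b_2,b_3\}$, or $J_k$ minus one element of $J_k^-$.
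\end{itemize}
The vertices $N$ and $S$ are not adjacent. The link of $N$ is the boundary of an octahedron with antipodal pairs $\{a_i,b_{i+1}\}$. The link of $S$ is the boundary of an octahedron with antipodal pairs $\{a_{i+1},b_i\}$.

\begin{lemma}\label{lem:barnette}
The complex $K$ is not the boundary complex of a convex $4$-polytope.
\end{lemma}

This identifies $K$ as Barnette's sphere \cite{Ba}, the only non-polytopal $3$-sphere with $8$ vertices and $19$ facets. We include a short proof, so that nothing depends on that identification.

\begin{proof}
Suppose that $K$ is the boundary complex of a polytope $W$. We may take the vertices in general position. Let $W_0$ be the convex hull of the six vertices $a_i,b_i$. A $4$-polytope with six vertices has at most $9$ facets.

The tetrahedra $J_k$ are facets of $W_0$ that are visible from neither $N$ nor $S$. No facet of $W_0$ is visible from both. Otherwise $N$ and $S$ would be the only vertices of $W$ in an open halfspace, and so they would be adjacent.

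The facets of $W$ that contain $N$ are also facets of $\conv(W_0\cup\{N\})$. So the link of $N$ in this polytope is again octahedral. This link bounds the $3$-ball formed by the facets of $W_0$ visible from $N$.

A $3$-ball made of $m$ tetrahedra has at most $2m+2$ boundary triangles. Equality forces its dual graph to be a tree, and then a leaf gives a boundary vertex of degree three. The octahedron has eight triangles and no such vertex. So at least four facets of $W_0$ are visible from $N$. The same holds for $S$. Thus $W_0$ has at least $3+4+4>9$ facets, a contradiction.
\end{proof}

Links in the boundary complex of a simplicial polytope are polytopal. Hence $P$ is not polytopal.

\subsection*{More facets}

Cut off a vertex of $R$ that lies in no singular face. The new polytope is nearly simple with the same singular faces, and the construction applies to it unchanged. By \eqref{eq:rule}, the new nerve arises from the old one by a stellar subdivision of a facet.

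If the new nerve bounded a polytope, then the convex hull of all its vertices except the new one would realize the old nerve. So the new nerve is not polytopal either. Repeating this step gives every $n\ge d+4$. \qed

\section{Proof of Theorem~\ref{thm:count}}

We use Warren's theorem in the following form \cite{W,PR}. If $m\ge N$, then $m$ real polynomials of degree at most $D$ in $N$ variables take at most $(8eDm/N)^N$ sign vectors in $\{-,0,+\}^m$. Put $n=d+b$. Implied constants may depend on $b$.

\subsection*{Upper bounds}

The combinatorial type of a $d$-polytope with $n$ vertices is determined by the signs of the maximal minors of its Gale transform. This is a $(b-1)\times n$ matrix. Warren's theorem therefore gives $\pi(d,n)\le2^{O(d\log d)}$, as in \cite{GP,A}.

Now consider unit balls with centers $c_1,\dots,c_n$, whose $dn$ coordinates we treat as variables. The nerve of a simple standard ball-polyhedron is determined by its $d$-element members. Each of these indexes affinely independent centers.

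Fix a $d$-set $I$ and one of its centers $c$. Let $M$ be the matrix whose rows are the $d-1$ differences $c_i-c$ for the other $i\in I$. Let $\mu$ be the vector with entries $|c_i-c|^2/2$. Put
\[
D=\det(MM^{\mathsf T}),\qquad a=M^{\mathsf T}\operatorname{adj}(MM^{\mathsf T})\mu,\qquad \Gamma=D(D^2-|a|^2).
\]
Let $u$ be the vector product of the rows of $M$, so that $|u|^2=D$. If $D>0$, the spheres indexed by $I$ meet exactly when $\Gamma\ge0$, and then their common points are
\[
c+a/D\pm\sqrt\Gamma\,u/D^2 .
\]
Such a point lies in the $j$th ball if and only if $A_j\pm B_j\sqrt\Gamma\le0$, where $A_j$ and $B_j$ are polynomials of degree $O(d)$.

So the signs of $D$, $\Gamma$, $A_j$, $B_j$ and $A_j^2-B_j^2\Gamma$ decide whether $I$ belongs to the nerve. Altogether we have $O(n^{b+1})$ polynomials of degree $O(d)$ in $dn$ variables. Hence $\beta(d,n)\le2^{O(d^2\log d)}$.

\subsection*{Lower bounds}

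Let $d$ be large, and put $k=b-1$ and $h=\lfloor d/10\rfloor$. Choose positive integers $m_1,\dots,m_k$ with sum $d+1$ such that $m_r\ge2h$ for $r\le\min(k,4)$. Let $\Pi$ be the product of simplices
\[
\Pi=\Bigl\{(s_{r,l})_{1\le r\le k,\ 0\le l\le m_r}:\ s_{r,l}\ge0,\ \sum_ls_{r,l}=1\text{ for each }r\Bigr\}.
\]
It is a simple $(d+1)$-polytope with $n$ facets. Its vertices correspond to the integer vectors $v=(v_1,\dots,v_k)$ with $0\le v_r\le m_r$. The function $\ell=\sum_{r,l}l\,s_{r,l}$ takes the value $v_1+\dots+v_k$ at $v$, and it is non-constant on every edge.

Let $H$ be the hyperplane $\ell=3h$ in the affine hull of $\Pi$, and put $R=\Pi\cap H$. Each facet of $\Pi$ has a vertex with $\ell\le1$ and a vertex with $\ell\ge d$, so it meets $H$.

The $d$-polytope $R$ is nearly simple. Its singular faces are the vertices of $\Pi$ that lie in $H$; denote the set of these by $V$. Indeed, $H$ is transversal to all faces of $\Pi$ of positive dimension. At $v\in V$ the unique relation on $H$ is
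\[
\sum_r\sum_{l\ne v_r}(l-v_r)\,s_{r,l}=0,
\]
and it has $3h$ negative and $d+1-3h$ positive coefficients.

Let $g$ be any polynomial of degree at most two that has no zero on $V$. The polynomial $\sum_{r,l}s_{r,l}^2-k$ vanishes at every vertex of $\Pi$. For large $C$, the restriction to $H$ of
\[
q=g-C\Bigl(\sum_{r,l}s_{r,l}^2-k\Bigr)
\]
is strictly concave. So it has the form $(\gamma-|x|^2)/2$ for a suitable inner product and origin in $H$. By Lemma~\ref{lem:generic}, we can perturb $q$, without changing its signs on $V$, so that all the numbers
\begin{equation}\label{eq:Lambda}
\Lambda_v=\sum_{r,l}(l-v_r)\,|\nabla s_{r,l}|\qquad(v\in V)
\end{equation}
are non-zero.

Apply Lemma~\ref{lem:ball} and Proposition~\ref{prop} with $q_\eps=q$ and $\delta=1$. We obtain a simple standard ball-polyhedron $P_g$ with $n$ labeled facets. By \eqref{eq:rule},
\[
J_v^-\in\NN(P_g)\iff\Lambda_v\,g(v)>0\qquad(v\in V).
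\]
Thus the labeled nerve and the signs of the $\Lambda_v$ together determine the signs of $g$ on $V$.

By \eqref{eq:Lambda}, $\Lambda_v$ is an affine function of $v\in\R^k$. As $k$ is fixed and $|V|\le(d+2)^k$, only $d^{O(1)}$ sign vectors $(\sgn\Lambda_v)_{v\in V}$ can occur. So, if the polynomials $g$ take $\Sigma$ different sign vectors on $V$, then
\begin{equation}\label{eq:lower}
\beta(d,n)\ge\frac{\Sigma}{n!\,d^{O(1)}}=\Sigma\cdot2^{-O(d\log d)} .
\end{equation}

It remains to bound $\Sigma$ from below. Consider the $h(h+1)$ pairs $(i,j)$ with $0\le i<h$ and $h\le i+j\le2h$.

If $b=4$, take $g=\sum_{i,j}A_{ij}s_{1,i}s_{2,j}$ with all $A_{ij}\in\{-1,1\}$. For each of our pairs, the point $(i,j,3h-i-j)$ lies in $V$, and $g$ takes the value $A_{ij}$ there. Hence $\Sigma\ge2^{h(h+1)}$.

If $b\ge5$, take
\[
g=\sum_{i,j}A_{ij}s_{1,i}s_{2,j}-\sum_ll\,s_{3,l}-\frac12,\qquad A_{ij}\in\{0,1,\dots,h\}.
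\]
This polynomial vanishes at no vertex of $\Pi$. For each of our pairs and each $0\le l<h$, the point
\[
(i,\ j,\ l,\ 3h-i-j-l,\ 0,\dots,0)
\]
lies in $V$, and $g$ takes the value $A_{ij}-l-\frac12$ there. The signs of these $h$ values determine $A_{ij}$. Hence $\Sigma\ge(h+1)^{h(h+1)}$.

In both cases \eqref{eq:lower} gives the stated lower bound. \qed

\section{Proof of Theorem~\ref{thm:converse}}

Let $T$ be a $3$-cube with one vertex cut off. This is a simple polytope. It is a classical consequence of Miquel's theorem that no polytope of this combinatorial type has all its vertices on a sphere; see \cite{PaZ}. Let $W$ be the $(d-3)$-fold pyramid over $T$. Suppose that some standard ball-polyhedron $P\subset\E^d$, generated by unit balls, has the face lattice of the polar of $W$.

For a proper face $F$ of $P$, let $C(F)$ be the set of centers of the generating spheres that contain $F$. Put $D(F)=\conv C(F)$. This polytope is inscribed in the unit sphere about any point of $F$, and it determines $F$.

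If $F\subsetneq F'$, then $D(F')$ is a proper face of $D(F)$. To see this, take $x\in F$ and $y\in F'$. The affine function $z\mapsto|z-y|^2-|z-x|^2$ is non-positive on $C(F)$. It vanishes exactly at those centers whose spheres contain $y$. So it cuts out a face of $D(F)$, and $D(F')$ is the intersection of these faces over all $y\in F'$.

If $\dim D(F)\ge d-1$, then the corresponding spheres have at most two common points. As $P$ is standard, $F$ is then a single point. Hence, along any maximal chain $F_0\subsetneq\dots\subsetneq F_{d-1}$ of non-empty proper faces, we have $\dim D(F_1)\le d-2$. The dimensions decrease strictly along the chain, so
\[
\dim D(F_i)=d-1-i\qquad(i\ge1).
\]

Let $F$ be the face of $P$ that corresponds to the face $T$ of $W$. Since $2\le d-2$, the vertices, edges and $2$-faces of $T$ correspond injectively to vertices, edges and $2$-faces of $D(F)$, and incidences are preserved. The boundary cycle of each $2$-face of $T$ is mapped onto the whole boundary of the corresponding polygon.

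At each vertex of $T$, the three corresponding polygons span a $3$-dimensional flat, because $T$ is simple. Adjacent vertices share two polygons, and these two already span the flat. So all the polygons lie in a single $3$-flat $A$.

The polygons are facets of the $3$-polytope $D(F)\cap A$, and each of their edges belongs to two of them. So they are all of its facets. Therefore $D(F)\cap A$ has the combinatorial type of $T$, and its vertices belong to $C(F)$. They lie on a sphere, a contradiction. \qed

\end{document}
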